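\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed,xspace,hyperref}
\usepackage[in]{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\DPR}{\textsc{Disjoint Paths Reconfiguration}\xspace}
\newcommand{\yes}{\textsf{YES}\xspace}
\newcommand{\no}{\textsf{NO}\xspace}
\newcommand{\XL}{\mathsf{XL}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}

\title{Rerouting Disjoint Paths with Terminals on Few Faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\DPR asks whether one system of $k$ vertex-disjoint paths can be turned into another
by rerouting one path at a time. Ito et al.\ solved it in polynomial time for plane
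graphs in which all paths run between two faces. We solve it in time $n^{O(h+g)}$
whenever the graph is embedded in a surface of Euler genus $g$ and the terminals lie
on $h$ faces, with no restriction on $k$. We also show that the linear dependence of
the exponent on $h$ is optimal. On planar graphs the problem is $\XL$-hard even when
parameterized by $k$, and under the Exponential Time Hypothesis it has no
$f(k)\,n^{o(k)}$-time algorithm. The algorithm rests on an analysis of closed curves
that are saturated by the paths. The lower bound uses spirals of paths as counters.
\end{abstract}

\section{Introduction}

\subsection{Linkages and Their Reconfiguration}

Let $s_1,\dots,s_k,t_1,\dots,t_k$ be distinct vertices of a graph $G$, called
\emph{terminals}. A \emph{linkage} is a tuple $\cP=(P_1,\dots,P_k)$ of vertex-disjoint
paths in which $P_i$ joins $s_i$ to $t_i$. Finding a linkage is fixed-parameter
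tractable in $k$~\cite{RS}. In plane graphs it takes polynomial time for unbounded $k$
as well, provided that a fixed number of faces cover the terminals~\cite{Sch91}.

Ito et al.~\cite{Ito} introduced the corresponding reachability question. A \emph{move}
replaces one path of a linkage so that the result is again a linkage. We call $\cP$
\emph{reconfigurable} to $\cQ$, and write $\cP\sim\cQ$, if a sequence of moves leads
from $\cP$ to $\cQ$.

\begin{framed}
\noindent\DPR

\noindent\textbf{Input.} A graph $G$ and two linkages $\cP,\cQ$ with the same terminal pairs.

\noindent\textbf{Question.} Does $\cP\sim\cQ$ hold?
\end{framed}

They proved that this problem is $\mathsf{PSPACE}$-complete for $k=2$ in general
graphs, and for unbounded $k$ in planar graphs. Their main algorithm runs in
polynomial time on \emph{two-face instances}, where $G$ is a plane graph, all $s_i$
lie on one face, and all $t_i$ lie on another. They also showed that the answer is
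always \yes when a single face contains all terminals. They asked what happens in
planar graphs without the two-face assumption, and on other surfaces.

\subsection{Our Contributions}

We extend the two-face algorithm to any fixed number of faces, with the terminals
distributed arbitrarily among them, and to any fixed surface. Throughout, $n$ is the
number of vertices plus the number of edges of $G$.

\begin{theorem}\label{thm:alg}
Suppose that $G$ is given with a cellular embedding in a closed surface of Euler genus
$g$, and that every terminal lies on one of $h$ faces. Then \DPR can be solved in time
$n^{O(h+g)}$.
\end{theorem}

Here $k$ is part of the input. The components of a disconnected plane graph can be
treated separately, so the theorem applies to all plane graphs. Since one can take
$h\le 2k$, it gives time $n^{O(k)}$ for planar graphs.

In view of~\cite{RS}, one might hope to remove $k$ from this exponent. Our second
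result rules this out under standard assumptions. The class $\XL$ consists of the
parameterized problems decidable in space $f(\kappa)\log n$, where $\kappa$ is the
parameter and $f$ is computable.

\begin{theorem}\label{thm:hard}
On planar graphs, \DPR parameterized by $k$ is $\XL$-hard under fpt-reductions, and
hence $\mathsf{W}[t]$-hard for every $t$. Unless the Exponential Time Hypothesis
\textup{(ETH)} fails, it cannot be solved in time $f(k)\,n^{o(k)}$ for any function $f$.
\end{theorem}

As $h\le2k$, the same statements hold for the parameter $h$. Thus, under ETH, the best
exponent for plane graphs is $\Theta(h)$ in terms of faces and $\Theta(k)$ in terms of
paths.

\subsection{Related Work}

The closest work is~\cite{Ito}. We use its two-face algorithm as a subroutine and its
planar gadgets for constraint logic in our reduction. Our Lemma~\ref{lem:descent}
generalizes its argument that a blocked rerouting exposes a small separator. Similar
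obstructions by tight cycles appear in recoloring~\cite{CHJ,Wro}.

Encoding paths by words on the dual graph, and enumerating their homology types, is a
method of Schrijver~\cite{Sch94}. The reduction to 2-SAT in
Section~\ref{sec:potential} follows his algorithm for cohomology feasibility, which he
also extended to partially commuting generators~\cite{Sch15}. The additional
difficulty here is that linkages of the same homology type need not be reconfigurable
to each other, while a single move can change the type.

Ito et al.\ also studied curves that are not confined to a graph. That line has been
continued by Brand et al.~\cite{Brand} on surfaces, and by Goetze, Sommer and
Ueckerdt~\cite{GSU} for drawings of planar graphs. Neither setting has capacity
constraints. For $\XL$-hardness of other reconfiguration problems,
see~\cite{BGS,Tape}. The formula network, crossover and latch in
Section~\ref{sec:controller} come from Hearn and Demaine~\cite{HD}.

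\subsection{Organization}

Section~\ref{sec:prelim} introduces words and potentials, and Section~\ref{sec:tight}
studies the curves that obstruct local moves. Theorem~\ref{thm:alg} is proved in
Section~\ref{sec:alg}, using an enumeration theorem whose proof is postponed to
Section~\ref{sec:list}. Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}.

\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:list}, $G$ is cellularly embedded in a surface
$\Sigma$ and may have loops and parallel edges. The $h$ given faces are the
\emph{terminal faces}. We attach a pendant edge to each terminal inside a terminal
face and make its new end the terminal. This does not change the answer.

A \emph{weak linkage} is a tuple $\varphi=(J_1,\dots,J_k)$ of edge sets with pairwise
disjoint vertex sets, such that the vertices of odd degree in $J_i$ are exactly $s_i$
and $t_i$. The edges of $J_i$ and their ends have \emph{color} $i$. A move changes one
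$J_i$. Each $J_i$ contains an $s_i$-$t_i$ path. By fixing one such path for each
possible $J_i$, we see that allowing weak linkages does not change the relation $\sim$
between linkages.

Let $\Gamma=\langle x_1,\dots,x_k\mid x_1^2=\dots=x_k^2=1\rangle$, and let $|w|$ be the
length of the reduced word for $w\in\Gamma$. We identify color $i$ with $x_i$. A weak
linkage labels each colored edge by its color and every other edge by $1$. The
\emph{word} of a curve between two faces is the product of the labels of the edges
that it crosses. The product around a nonterminal vertex is $1$. Hence words are
invariant under homotopies that avoid the terminals, and curves may pass through
nonterminal vertices. A \emph{step} is a curve that goes from a face through one
nonterminal vertex into a face. It is specified by two corners at that vertex, and its
word is also called its \emph{label}.

A \emph{potential} is a map $f$ from faces to $\Gamma$ that equals $1$ on the terminal
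faces. The labeling $\varphi^f$ is obtained by replacing the word $w$ of each curve
from $F$ to $F'$ by $f(F)^{-1}wf(F')$. This preserves the labels of the terminal edges
and the trivial product around each nonterminal vertex. Therefore
\begin{equation}\label{eq:valid}
\varphi^f\text{ is a weak linkage}\iff
\text{every step has a label of length at most $1$ in }\varphi^f .
\end{equation}
Weak linkages related by a potential form a \emph{class}. The potential relating two
members of a class is unique, and it can be computed by propagation from a terminal
face.

\section{Tight Curves on a Surface}\label{sec:tight}

\begin{definition}
A \emph{noose} is a simple closed curve made of steps that avoids the terminal faces
and passes through each face at most once. It is \emph{tight} for $\varphi$ if all its
labels are nontrivial and cyclically consecutive labels differ. Two nooses are
\emph{disjoint} if they share neither a vertex nor a face.
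\end{definition}

A noose with $\ell\ge2$ steps is tight exactly when its word has cyclically reduced
length $\ell$. So tightness depends only on the class. We first show that tight nooses
are the only obstruction to reconfiguration inside a class.

\begin{lemma}\label{lem:descent}
Let $\varphi$ and $\psi=\varphi^f$ be weak linkages. If every tight noose has a face
on which $f=1$, then $\varphi\sim\psi$.
\end{lemma}

\begin{proof}
We use induction on $\sum_F|f(F)|$. Suppose that $d=\max_F|f(F)|$ is positive. Call $F$
\emph{deep} if $|f(F)|=d$, and let $x(F)$ be the first letter of $f(F)$. A step leaving
a deep face $F$ is \emph{forcing} if its label in $\varphi$ is a letter other than
$x(F)$.

If no forcing step leaves some deep face $F$, then all colored vertices on $F$ have
color $x(F)$. Replace that color class by its symmetric difference with the boundary
of $F$. This move applies the potential that is $x(F)$ on $F$ and $1$ elsewhere. It
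shortens $f(F)$, and induction applies.

Assume now that a forcing step leaves every deep face. If such a step goes from $F$ to
$F'$ and has label $x$, then $|f(F)^{-1}xf(F')|\le1$ and $|xf(F)|=d+1$. Hence $f(F')$
is $xf(F)$ with its last letter deleted. In particular, $F'$ is deep and $x(F')=x$.

Take a shortest closed sequence of forcing steps. Its faces are distinct and its
consecutive labels differ. Suppose that two of its steps, $F_1\to F_2$ and
$F_3\to F_4$, use the same vertex, of color $x$. The step from $F_1$ to $F_3$ at that
vertex has label $1$, since otherwise it would be forcing and give $x(F_3)=x$. So the
step from $F_1$ to $F_4$ is forcing, and it shortens the sequence. Thus the sequence
is a tight noose with $f\ne1$ on all its faces, a contradiction.
\end{proof}

\begin{lemma}\label{lem:pin}
Let $\varphi$ and $\varphi^f$ be weak linkages, and let $f=1$ on one face of a tight
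noose $N$. Then $f=1$ on all faces of $N$, and on all faces of every tight noose that
is not disjoint from $N$. At a vertex of $N$ of color $x$, all incident faces satisfy
$f\in\{1,x\}$.
\end{lemma}

\begin{proof}
Read from the given face, $N$ has the same word in both weak linkages, and no
cancellation occurs in either. So the labels agree step by step, and $f=1$ along $N$.
A vertex $v$ of $N$ therefore has the same color $x$ in both, which gives the last
assertion.

Suppose that a tight noose leaves a face $F$ through $v$. Its word $w$, read from $F$,
starts with $x$ in both weak linkages. As $w$ is cyclically reduced, $xwx$ does not
start with $x$. Hence $f(F)=1$. The first assertion now applies to this noose, and
likewise to any tight noose sharing a face with $N$.
\end{proof}

Let $A\subseteq\Sigma$ be a closed annulus that is bounded by two disjoint nooses
$N_1,N_2$ and contains no terminal face. We call $A$ \emph{tight} if both nooses are
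tight. In that case, a \emph{lane} of $\varphi$ is a component of the colored subgraph
drawn in $A$ that meets $N_1\cup N_2$.

\begin{lemma}\label{lem:lanes}
Let $A$ be tight for $\varphi$.
\begin{enumerate}
\item[\textup{(a)}] Each lane contains exactly one vertex of $N_1$ and one of $N_2$,
called its ends.
\item[\textup{(b)}] A move leaves at least one lane unchanged. For each lane, after the
move either both ends have even colored degree in $A$, or both have odd degree and are
joined by a colored path in $A$ that is isotopic to a path between them in the old
lane.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertices of odd colored degree in $A$ are precisely those on $N_1\cup N_2$. So each
lane contains an even number of them. Suppose that a colored path in $A$ joins two
vertices of $N_1$. Choose it with no further vertex on $N_1$, and so that the disk it
cuts off contains a shortest possible arc of $N_1$. By tightness, the vertex next to
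an end of this arc has a different color. Its lane stays in the disk and avoids $N_2$,
so it yields a shorter arc. This contradiction, and its analogue for $N_2$, prove (a).

Consecutive lanes have different colors. So each lane of the color being moved lies in
a disk between unchanged lanes. Its two ends are the only boundary vertices available
in that disk, and (b) follows by parity.
\end{proof}

A face is \emph{inside} $A$ if it is contained in the interior of $A$. If $A$ is tight
and $f=1$ on all faces not inside $A$, we say that the weak linkages $\varphi$ and
$\varphi^f$ differ by an \emph{exchange in $A$}. The next lemma shows that an exchange
does not affect what can happen later.

\begin{lemma}\label{lem:exchange}
If $\varphi$ and $\psi$ differ by an exchange in $A$, then the same classes are
reachable from both. If $A$ is not tight for one of these classes, then
$\varphi\sim\psi$.
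\end{lemma}

\begin{proof}
Choose a path between the ends of each lane of $\varphi$, and let $\Pi$ be the
resulting system of $\ell$ paths. A curve running alongside a lane crosses no colored
edge. Any curve in $A$ from the same face of $N_1$ to a face of $N_2$ is homotopic to
this curve followed by a walk along $N_2$. By tightness, its word is trivial only if
that walk is trivial. Since $\varphi$ and $\psi$ have the same words between boundary
faces, $\Pi$ is isotopic, with fixed ends, to a system of paths in the lanes of $\psi$.

Consider a sequence of moves $\psi=\psi_0,\dots,\psi_t$ such that $A$ is tight for
$\psi_0,\dots,\psi_{t-1}$. Let $\varphi_j$ agree with $\psi_j$ outside $A$. In $A$, let
it consist of the paths of $\Pi$ whose ends have odd colored degree in $A$ under
$\psi_j$. By Lemma~\ref{lem:lanes}(b) and induction, $\varphi_j$ is a weak linkage,
and each of its paths in $A$ is isotopic to a colored path of $\psi_j$.

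Alongside an unchanged lane, both $\varphi_j$ and $\psi_j$ have trivial word. That
curve and the boundary steps generate all curves in $A$ between boundary faces. Hence
$\varphi_j$ and $\psi_j$ are related by a potential supported inside $A$. We reach
$\varphi_0$ from $\varphi$ by deleting edges, one color at a time, and $\varphi_{j-1}$
and $\varphi_j$ differ in at most one color. Thus the class of $\psi_t$ is reachable
from $\varphi$.

Suppose that $A$ is not tight for $\psi_t$. Then $\varphi_t$ omits a path of $\Pi$. A
noose whose faces are inside $A$ is either contractible in $A$ or homotopic to $N_1$.
In the first case its word is trivial. In the second case it meets all $\ell$ paths of
$\Pi$, while its word is conjugate to one of length less than $\ell$. So it is not
tight, and Lemma~\ref{lem:descent} gives $\varphi_t\sim\psi_t$. Hence
$\varphi\sim\psi$.

The lemma follows by applying this argument also with $\varphi$ and $\psi$
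interchanged.
\end{proof}

\section{Algorithm for Embedded Graphs}\label{sec:alg}

An \emph{ear move} between linkages replaces a subpath of some $P_i$ by a path that
meets $P_i$ only at its ends. Every move from $P_i$ to $P_i'$ is a sequence of ear
moves: follow $P_i'$ from the first point of divergence until it returns to the
current path, substitute this piece, and repeat. The following theorem is proved in
Section~\ref{sec:list}.

\begin{theorem}\label{thm:list}
Let $B$ be a set of $b$ faces containing the terminal faces. In time $n^{O(b+g)}$ one
can compute a list of moves between weak linkages with the following property. For
every ear move $(\cR,\cR')$, the list contains a move of the form
$(\cR^f,\cR'^{f'})$ with $f=f'=1$ on $B$.
\end{theorem}

\subsection{Types}

For each class that the algorithm meets, we fix a maximal family $\cN$ of pairwise
disjoint tight nooses. It can be found greedily, as follows. Represent each corner by
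a path of length two from its face to its vertex, using only colored vertices and
nonterminal faces that the family does not yet meet. Give the edge at the face the
color of the vertex. Give the edge at the vertex one of two new colors, so that two
corners get the same color exactly when the step between them has label $1$. Tight
nooses correspond to properly edge-colored cycles, which can be found in polynomial
time by Yeo's theorem~\cite{Yeo}.

Remove a disk from each terminal face, touching its terminals, and cut the surface
along $\cN$. Call a piece \emph{plain} if it is an annulus between two two-sided nooses
of $\cN$. A noose is \emph{inner} if it has plain pieces on both sides, and
\emph{outer} otherwise. A \emph{band} is the union of a maximal chain of plain pieces.
A chain cannot close up, because there is a terminal face. So the bands are disjoint
tight annuli bounded by outer nooses, and each inner noose has all its faces inside a
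band.

There are $O(h+g)$ outer nooses. Indeed, a tight noose has a nontrivial word, so it
does not bound a disk piece. The Euler characteristics of the pieces sum to $2-g-h$,
so the pieces of negative characteristic have $O(h+g)$ boundary circles in total.
Apart from these, there are at most $g$ M\"obius bands, at most $g$ one-sided nooses,
and at most $h$ annuli adjacent to a removed disk.

Two weak linkages have the same \emph{type} if they are related by a potential that is
$1$ on the outer nooses of their class.

\begin{lemma}\label{lem:type}
Two weak linkages of the same type are connected by exchanges in bands of their class
and by moves.
\end{lemma}

\begin{proof}
Let them be $\varphi$ and $\varphi^f$. Restrict $f$ to the faces inside one band, with
value $1$ elsewhere. Around a vertex not on the boundary of the band, this restriction
equals either $f$ or $1$. Around a boundary vertex of color $x$, its values lie in
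$\{1,x\}$ by Lemma~\ref{lem:pin}. By~\eqref{eq:valid}, it defines an exchange.

Perform these exchanges for all bands. The remaining potential is $1$ on all of $\cN$.
By maximality and Lemma~\ref{lem:pin}, it is $1$ on every tight noose, so
Lemma~\ref{lem:descent} applies.
\end{proof}

\subsection{The Algorithm}

Fix a constant $c$ such that $c(h+g)$ bounds $h$ plus twice the number of outer nooses
of any class.

\begin{framed}
\noindent\textbf{Algorithm 1.}
\begin{enumerate}
\item Apply Theorem~\ref{thm:list} to every set $B$ of at most $c(h+g)$ faces that
contains the terminal faces. Form a graph on the types of $\cP$, $\cQ$ and the listed
weak linkages, with an edge for each listed move. Let $K$ be the component containing
the type of $\cP$.
\item If the type of $\cQ$ is not in $K$, return \no.
\item Look for a band $A$, of a class occurring in $K$, that is tight for all classes
occurring in $K$. If there is none, return \yes.
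\item If the lanes of $\cP$ and $\cQ$ in $A$ do not join the same pairs of vertices, or
are not reconfigurable to each other in the subgraph drawn in $A$, return \no.
\item Delete everything in $A$ except the lanes of $\cP$, contract each of these lanes
to a vertex, and recurse on the resulting instance.
\end{enumerate}
\end{framed}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Consider an ear move, and let $B$ contain the terminal faces and one face of each
outer noose of its two classes. By Lemma~\ref{lem:pin}, the list for $B$ contains a
move between the same two types. So every linkage reachable from $\cP$ has its type in
$K$, and Step~2 is correct.

By Lemmas~\ref{lem:type} and~\ref{lem:exchange}, the set of reachable classes is the
same for all weak linkages whose types lie in $K$. This set includes every class
occurring in $K$. If Step~3 finds no band, then the second part of
Lemma~\ref{lem:exchange} lets us replace each exchange in Lemma~\ref{lem:type} by
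moves. Hence $\cP\sim\cQ$.

Otherwise, $A$ is tight for $\cQ$ and for every linkage reachable from $\cP$. The lanes
of these linkages are paths. By Lemma~\ref{lem:lanes}, a move keeps their ends. The
lanes that it changes are separated by unchanged ones, so they can be changed one at a
time. Thus the condition in Step~4 is necessary. It is a one-face or two-face instance,
which can be decided in polynomial time~\cite{Ito}.

If the condition holds, we may assume that $\cQ$ has the same lanes as $\cP$. In any
reconfiguration sequence, we may then replace all lanes by those of $\cP$. This gives a
sequence in the contracted graph. Conversely, a sequence in the contracted graph lifts
to $G$ path by path. So Step~5 preserves the answer.

The new graph is smaller and has the same terminal faces. It is still cellularly
embedded, because each new face is a strip between consecutive lanes with one disk
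attached at each end. There are thus at most $n$ rounds, each taking time
$n^{O(h+g)}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:list}}\label{sec:list}

We list the possible drawings of an ear move up to isotopy, and then try to realize
each of them in $G$.

\subsection{Listing Drawings}

\begin{lemma}\label{lem:arcs}
Let $\Sigma'$ be a connected surface of Euler genus $g$ with $b\ge1$ boundary circles,
cut into a disk by $O(b+g)$ given disjoint arcs. Let $m$ pairs of points be marked on
its boundary. Consider systems of disjoint arcs that join these pairs and cross the
cutting arcs at most $L$ times. A representative of each of their isotopy classes can
be listed in time $(m+L+b+g)^{O(b+g)}$.
\end{lemma}

\begin{proof}
The disk has $O(b+g)$ sides, which come from cutting arcs or from the boundary of
$\Sigma'$. After removing bigons, a system consists of noncrossing chords, none of
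which has both ends on the same copy of a cutting arc. Call a marked pair \emph{local}
if it lies on one side and is joined by a single chord. Once the local pairs are known,
the remaining chords are determined by the number of chords between each two sides.
Only $O(b+g)$ of these numbers are nonzero. So it suffices to list the possible sets of
local pairs.

Call a pair \emph{critical} if it lies on one side and is not local, but all marked
points between its members are matched among themselves by local pairs. By induction on
the number of points in between, the critical pairs determine the local pairs. We show
that the number $r$ of critical pairs is $O(b+g)$, so that they can be guessed.

Cut $\Sigma'$ along the critical arcs. This raises the Euler characteristic by $r$.
Except for at most $b$ circles, each resulting boundary circle consists of one critical
arc and the interval between its ends. Such a circle does not bound a disk component:
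otherwise the arc, having no bigons with the cutting arcs, would be a single chord. So
at most $b$ components are disks. Therefore $2-g-b+r\le b$, as required.
\end{proof}

\subsection{Finding a Potential}\label{sec:potential}

Fix a color $i$. Let $\Gamma_i$ be obtained from $\Gamma$ by adding an involution $y$
that commutes with $x_i$. It is the free product of the \emph{factors}
$\langle x_i,y\rangle$ and $\langle x_j\rangle$ for $j\ne i$. We consider labelings of
the directed dual edges by elements of $\Gamma_i$, in which opposite directions get
inverse labels and the product around each nonterminal vertex is trivial. Potentials
with values in $\Gamma_i$ act on them as before.

\begin{lemma}\label{lem:2sat}
Let $\chi$ be such a labeling, with labels of length at most $\rho$. In time polynomial
in $n$ and $\rho$, one can find a potential $f$ with $f=1$ on $B$ such that every step
label of $\chi^f$ lies in a factor, or decide that none exists.
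\end{lemma}

\begin{proof}
The blocks of the Cayley graph of $\Gamma_i$ are edges and $4$-cycles, namely the
cosets of the factors. A \emph{wall} is a bridge or a pair of opposite edges of a
$4$-cycle. Deleting a wall leaves two \emph{halves}. Two elements fail to lie in a
common block exactly when they lie in disjoint halves $H,H'$ of two different walls. So
the condition for a step from $F$ to $F'$ with label $\gamma$ is
\begin{equation}\label{eq:clause}
f(F)\notin H\quad\text{or}\quad\gamma f(F')\notin H'
\qquad\text{for all such }H,H'.
\end{equation}

Introduce a Boolean variable ``$f(F)\in H$'' for each face $F$ and each half $H$ that
does not contain $1$. Then~\eqref{eq:clause} is a family of 2-clauses. We add the same
clauses for $F'=F$ and $\gamma=1$. These say precisely that a finite set of true
variables at $F$ describes a group element. All variables at faces of $B$ are set to
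false.

A solution satisfies $|f(F)|\le D:=n(\rho+2)$ for all $F$. So it has at most $nD$ true
variables, and their walls lie within distance $D$ of $1$. A clause with two positive
literals has both walls separating $1$ from $\gamma$, so there are polynomially many
such clauses. A mixed clause is an implication from a variable $f(F)\in H$ to a
variable whose wall separates $\gamma$ from $H$. So each variable within distance $D$
has polynomially many direct consequences.

From each variable occurring in a positive clause, follow the implications. If this
reaches more than $nD$ variables, or a wall beyond distance $D$, abandon the search and
declare the starting variable false. Any solution remains a solution if we keep only
its true variables in positive clauses and their consequences. We may therefore set to
false every variable that was not found in a completed search. What remains is a 2-SAT
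instance of polynomial size.
\end{proof}

\subsection{Completing the Proof}

Guess the color $i$ of the ear move, the two ends $u,v$ of the ear, and the roles of
the three edges used at each of $u$ and $v$. Remove a disk from each face of $B$,
touching its terminals if it has any, and remove small disks around $u$ and $v$.

The union of $\cR$ and $\cR'$ becomes a system of $k+3$ disjoint arcs with known ends.
Label the arc of each color $j\neq i$ by $x_j$. Label the two common parts of the old
and new path by $x_i$, the discarded part by $x_iy$, and the ear by $y$.

The standard tree--cotree construction gives $O(b+g)$ cutting arcs, each crossing $G$
only $O(n)$ times. So Lemma~\ref{lem:arcs} lists $n^{O(b+g)}$ drawings, one of which is
isotopic to the true one. For each listed drawing, read the labels along the dual edges
to get a labeling $\chi$. Its labels have polynomial length, its product around each
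nonterminal vertex is trivial, and each terminal edge carries the color of its
terminal. An isotopy changes $\chi$ only when an arc passes a dual vertex outside $B$.
Such a change is the action of a potential that is $1$ on $B$.

Apply Lemma~\ref{lem:2sat} to each $\chi$. If it succeeds, all labels at any one vertex
lie in a single factor. The substitutions $y\mapsto1$ and $y\mapsto x_i$ then give two
weak linkages that differ at most in color $i$, and we list this pair. For the drawing
isotopic to $\cR\cup\cR'$, the lemma does succeed, because the true labeling is a
solution. The resulting pair is related to $(\cR,\cR')$ by potentials that are $1$ on
$B$. \qed

\section{$\XL$-Hardness}\label{sec:hard}

We simulate a space-bounded machine by counters and then realize the counters in a
plane graph. A counter will be the number of turns of a spiral formed by two paths. In
this section, $n$ denotes the length of the machine's input.

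\subsection{Counter Systems}

A \emph{counter system} consists of a graph $H$ of \emph{states}, an odd integer
$M\ge3$, and counters grouped into pairs $(v,w)$. Each edge of $H$ is directed and
carries a counter. Traversing it forward adds one to that counter, and traversing it
backward subtracts one. Put $N=(M-1)/2$. Each pair has its own integers
$a_1,\dots,a_N\in[0,M-1]$ and must always satisfy
\begin{equation}\label{eq:pair}
v,w\ge0,\qquad w+\Psi(v)\le M,\qquad
\text{where }\Psi(v)=v+2\sum_{j=1}^N\max\{v-a_j,0\}.
\end{equation}
On $\{0,\dots,m\}$ with $m\le M$, we can prescribe $\Psi$ to be any function with
$\Psi(0)=0$ whose successive differences are positive, odd, nondecreasing, and end with
$M$.

\begin{lemma}\label{lem:counter}
Fix a deterministic Turing machine. Suppose that on a given input of length $n$ it uses
at most $\kappa\lceil\log n\rceil$ work cells. In time polynomial in $n$ and $\kappa$,
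one can construct a counter system, an initial configuration, and a state $q^*$, such
that $q^*$ is reachable if and only if the machine accepts.

Here $M=n^{O(1)}$ and there are $O(\kappa)$ counters. The states lie in $\kappa$
\emph{rows} of bounded size, and edges join only equal or consecutive rows. Apart from
$O(1)$ global counters, each counter occurs in only $O(1)$ consecutive rows.
\end{lemma}

\begin{proof}
Split the work tape into $\kappa$ blocks of length $\lceil\log n\rceil$. Store each
block as two stacks, each encoded by an integer of size $n^{O(1)}$. Stack operations
are the usual loops that multiply or divide by a constant, using zero tests and scratch
counters. Row $i$ holds the program for the case that the head is in block $i$. A
global counter $j$ holds the position of the input head, where end markers count as
input symbols. On acceptance, the program walks to row~$1$ and stops in $q^*$. Take
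$M\ge2n^2+2$ larger than all values in this computation.

An \emph{instruction} is a fixed sequence of increments and decrements, realized by a
path in $H$. Each program counter is the second member $w$ of a pair with $\Psi(1)=M$,
whose first member $v$ is zero between instructions. Incrementing and then decrementing
$v$ tests $w=0$. Decrementing and then incrementing $w$ tests $w\ne0$.

To read the input, we use a further pair $(v,w)$ for each symbol $\beta$, initially
$(0,M)$. Let $e_j$ be $0$ if the $j$th input symbol is $\beta$, and $1$ otherwise. Set
\[
\Psi(j)=2j^2-j+2e_j\quad(1\le j\le n),\qquad\Psi(n+1)=\Psi(n)+M .
\]
The differences of this function are positive, odd and nondecreasing. The counters $v$
and $M-w$ are changed only in step with two scratch counters, which they equal between
instructions.

A read branches into one deterministic subroutine for each $\beta$. Its first
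instruction checks that its scratch counters vanish and that $j\ne0$. It then lowers
$w$ by $2j^2-j$, raises $v$ by $j$, and restores both. It succeeds exactly when
$1\le j\le n$ and $e_j=0$. It accesses $j$ only by moving units to a scratch counter and
back, and it changes no other program counters apart from its scratch counters.

It remains to check that running instructions backward does no harm. Consider the
directed graph of all configurations between instructions that satisfy the stated
relations between counters. These relations are preserved in both directions, and
reachability in the counter system is connectivity in this graph.

A connected set of configurations inside one read subroutine has at most one exit, by
determinism. It is entered from at most one configuration, because the invariants above
determine the values on entry. If it has no exit, we may therefore delete it without
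affecting connectivity among the other configurations. After these deletions every
configuration has at most one successor, since at most one $\beta$ succeeds. In such a
graph, if a component contains a sink, then all its vertices lead to that sink. So the
initial configuration is connected to one in state $q^*$ exactly when the machine
accepts.
\end{proof}

\subsection{Floor Plans}

A \emph{floor plan} is a disk containing disjoint small disks, called \emph{pillars},
and disjoint arcs between pillars, called \emph{doors}. The outside counts as a pillar
$X$. Pillars and doors must form a connected set, so the remaining regions, the
\emph{rooms}, are disks. A door of \emph{capacity} $c$ carries $c$ marked points, its
\emph{slots}. Terminals lie on the boundaries of pillars.

To obtain a plane graph, view each room as a convex region. Join every two occurrences
of slots or terminals on its boundary by a chord, and make all crossings into vertices.
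Subdivide edges if necessary to make the graph simple. Its size is polynomial in the
total capacity and the number of terminals.

Paths in this graph are curves that avoid the pillars and meet doors only in slots.
Conversely, disjoint curves that avoid the pillars and cross doors only in slots give
disjoint paths, by straightening each segment to its chord. Rerouting one curve changes
only one path. A crossing can be shifted to an adjacent unused slot by such a
rerouting. So we may specify curves just by a drawing that respects the capacities. One
curve can be replaced by another whenever the drawing containing both still respects
the capacities, with shared crossings counted once.

Some slots nearest to the end of a door will be \emph{ports}. A short path drawn inside
the adjacent pillar can \emph{hold} a port by occupying it. This lowers the capacity of
the door by one.

\subsection{The Module for a Pair of Counters}

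Each pair $(v,w)$ gets a floor plan, its \emph{module}. Two doors from $X$ to $X$, the
\emph{mouths}, divide it into a \emph{center} and two \emph{caps}, one for each counter.
Each counter has two paths, its \emph{threads}, which run from its cap to the center. A
fifth path, the \emph{anchor}, stays in the center.

\paragraph{The caps.}
Collapse the part of $X$ bordering a cap to a point. The cap becomes an annulus, with
coordinates $(r,\theta)\in[0,2]\times\mathbb{R}/2\mathbb{Z}$. The circle $r=0$ bounds a
pillar carrying one terminal of each thread. In the \emph{standard drawing}, the
threads are the lines $\theta=\pm\frac12$.

For integers $\xi$ and $\eta$, place $X$ at $(2,\xi)$ and a pillar $Y$ at $(1,\eta)$.
Put $\delta=\eta-\xi$. The doors are as follows, where segments are straight in the
universal cover.

\begin{center}
\begin{tabular}{llccc}
door & position & signed crossings & capacity & ports at\\\hline
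mouth & circle $r=2$ & $2$ & $3$ & $X$\\
brake & circle $r=1$ & $2$ & $3$ & $Y$\\
gauge & $(0,M)$ to $(1,\eta)$ & $\eta-M$ & $M$ & --\\
$D_1$ & $(2,\xi)$ to $(1,\eta)$ & $\delta$ & $1$ & $X$\\
$D_2$ & parallel to $D_1$ & $\delta$ & $2$ & $X,Y$\\
$D_3$ & $(2,\xi)$ to $(1,\eta-2)$ & $\delta-2$ & $2$ & $X$\\
$D_4$ & parallel to $D_3$ & $\delta-2$ & $3$ & $X,Y$
\end{tabular}
\end{center}

Varying $\xi$ and $\eta$ only deforms the floor plan, so all these drawings live on one
fixed floor plan. We say that the mouth runs from \emph{left} to \emph{right} as
$\theta$ increases. Inside $Y$ we will place a gadget that always holds either the port
of the brake or both $Y$-ports of $D_2$ and $D_4$.

For an arbitrary linkage, parity and capacity force each thread to cross its mouth and
its brake exactly once. They also prevent any other path from crossing that mouth. We
define $\eta,\delta,\xi$ for the linkage by the signed crossing numbers in the table.

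\begin{lemma}\label{lem:cap}
Every linkage satisfies $\eta\ge0$ and $\delta\in\{0,1\}$. Moreover:
\begin{enumerate}
\item[\textup{(a)}] If the port of $D_1$ is held, then $\delta=0$. If the port of $D_3$
is held, then $\delta=1$.
\item[\textup{(b)}] Rerouting the left thread so that it becomes the right one increases
$\xi$ by one. The opposite rerouting decreases $\xi$ by one, and other moves preserve
$\xi$. In particular, $\xi$ is constant while the port of the mouth is held.
\item[\textup{(c)}] The value $\eta$ is constant while both $X$-ports of $D_2$ and $D_4$
are held.
\end{enumerate}
\end{lemma}

\begin{proof}
The bounds and (a) follow from the capacities of the gauge, $D_1$ and $D_3$. Cut the
annulus along the thread that does not move. The result is a disk. In it, the old and
new thread pass on different sides of $X$ exactly when the order along the mouth
changes, and this gives the stated change of $\xi$. If the port is held, the moving
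thread has only one slot available, so the order cannot change. This proves (b).

In the same way, $\eta$ is constant while the port of the brake is held. If that port
is not held in (c), then both ports of both $D_2$ and $D_4$ are held. This gives
$\delta=0$ and $|\delta-2|\le1$, which is impossible.
\end{proof}

\paragraph{The center.}
Use polar coordinates $(r,\theta)$. The anchor follows the ray $\theta=\pi$ from a
pillar $W$ at the origin to $X$. The mouth of $v$ lies in direction $0$. Its right
thread follows that ray inward to a pillar $U$ at $(1,0)$, and its left thread ends at
a pillar $U'$ near the mouth. The mouth of $w$ lies in direction $\pi/2$, and both its
threads end at a pillar $V$ near that mouth. The mouths, $U'$ and $V$ lie outside the
circle $r=N+2$.

To \emph{wind} two threads, cut the left one just behind the mouth, lead it closely
around both threads and their pillars, and bring it to the mouth on the right. This
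adds one \emph{layer}. Consecutive layers belong to different threads. In the standard
drawing, the threads of $v$ are wound
\[
y=2MN+\xi_v
\]
times, and those of $w$ are wound $1+\xi_w$ times. Both numbers are nonnegative, since
$\xi\ge-1$ by Lemma~\ref{lem:cap}.

In the annulus $1\le r\le N+2$, draw layer $t$ of $v$ as the two radial segments
$\theta=\pm t\varepsilon$, for a small $\varepsilon>0$. A circle in this annulus crosses
paths $2y+2$ times, and consecutive crossings belong to different paths.

Choose \emph{heights} $m_0=0$ and $m_1,\dots,m_N\in[0,y]$, and put
$\theta_j=(m_j+\frac12)\varepsilon$. Let $O_0=U$, and place a pillar $O_j$ at
$(j+1,\theta_j)$ for $1\le j\le N$. Join $O_{j-1}$ to $O_j$ by a \emph{short} and a
\emph{long} door. Both are linear in $(r,\theta)$ and start at $(j,\theta_{j-1})$. They
end at $(j+1,\theta_j)$ and $(j+1,\theta_j+2\pi)$, respectively. A \emph{final} door
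runs linearly from $O_N$ to $(N+2,\pi/2)$ and then radially to $V$. With
$d_j=m_j-m_{j-1}\ge0$, the numbers of crossings and the capacities are as follows.

\begin{center}
\begin{tabular}{lll}
door & crossings & capacity\\\hline
$j$th short & $d_j$ & $2(M-a_j)$\\
$j$th long & $2y+2+d_j$ & $2(2MN+M)+2$\\
final & $y-m_N+1+\xi_w$ & $M+1+2\sum_ja_j$
\end{tabular}
\end{center}

Different heights again give drawings on the same floor plan. To make the floor plan
connected, we add doors $WU$, $U'X$ and $VX$. Each crosses every layer of the relevant
threads once and crosses nothing else. We give them capacity $2MN+M+1$, which will
always suffice.

\begin{lemma}\label{lem:sound}
Every linkage reachable from a standard drawing satisfies $\xi_w+\Psi(\xi_v)\le M$.
\end{lemma}

\begin{proof}
Fill in $O_1,\dots,O_N$, and shrink $U,U',W$ to points. We claim that the five arcs in
the center remain isotopic to the standard drawing for the current values of $\xi_v$
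and $\xi_w$, with ends allowed to slide along the mouths.

When one arc moves, the other four cut the center into a disk. So the isotopy class of
the new arc is determined by the side of its partner on which it leaves the mouth. For
the anchor it is unique. Thus a move preserves the class of the system, adds a layer,
or removes a layer. By Lemma~\ref{lem:cap}(b), this agrees with the change of $\xi$,
which proves the claim.

Let $J=\{j:a_j<\xi_v\}$. Consider the curve from $U$ to $V$ that follows the $j$th long
door for $j\in J$, the $j$th short door for $j\notin J$, and then the final door. In the
standard drawing with all heights zero, it has
\[
|J|(2y+2)+y+1+\xi_w
\]
crossings. Consecutive crossings belong to different paths, and the first does not
belong to the thread ending at $U$. An isotopy changes the crossing word only by
inserting or deleting two equal adjacent letters, or an initial letter of that thread.
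So every isotopic system has at least this many crossings. Comparing with the
capacities gives
\[
2MN+\xi_v+\xi_w\le\sum_{j\in J}2(M-\xi_v)+\sum_{j\notin J}2(M-a_j)+M+2\sum_ja_j .
\]
This rearranges to the assertion.
\end{proof}

For values $(v,w)$ satisfying~\eqref{eq:pair}, we use the heights given by
\[
d_j(v)=2\bigl(M-\max\{v,a_j\}\bigr).
\]
With $\xi_v=v$ and $\xi_w=w$, these satisfy $m_N\le2MN\le y$ and respect all short and
long doors. The final door has $w+\Psi(v)+1+2\sum_ja_j$ crossings, so it is respected
too.

\begin{lemma}\label{lem:complete}
Suppose that~\eqref{eq:pair} holds both before and after incrementing one counter. Then
the corresponding drawings of the center can be transformed into each other by moves
within the center and one winding of the threads of that counter. All capacities in the
center are respected.
\end{lemma}

\begin{proof}
Winding only adds crossings to the doors in the center, which settles the case of $w$.

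To increment $v$, first reduce $d_j$ from $d_j(v)$ to $d_j(v+1)$, for $j=1,\dots,N$ in
this order. Each unit of reduction is made by lowering $m_N,m_{N-1},\dots,m_j$ by one,
in this order. Lowering one height passes one layer over one pillar. For this move,
each door needs only the larger of its old and new numbers of crossings.

Since $d_l(v)\ge2$ for all $l$, every $d_l$ stays in $[0,d_l(v)]$ throughout. The
number of crossings on the final door never exceeds its value at the end. Finally, wind
the threads of $v$.
\end{proof}

\subsection{The Controller}\label{sec:controller}

Obtain $H'$ from $H$ by subdividing each edge $q\to q'$ into a path $q,r_1,r_2,r_3,q'$.
Put the new vertices in the row of $q$. We build a CNF formula $\Phi$ with a variable
$z_q$ for each vertex $q$ of $H'$, and call $q$ \emph{active} if $z_q$ is true. There is
also a variable $b_i$ for each row, a variable for each $X$-port, and a variable
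$\mathit{done}$. A port may be vacant only if its variable is true. The clauses are the
following.

\begin{enumerate}
\item[(C1)] Some vertex is active. No two nonadjacent vertices in equal or consecutive
rows are active. Moreover, $z_q\to b_i$ for $q$ in row $i$, $b_i\to b_{i+1}$, and
$b_i\to\neg z_{q'}$ for $q'$ in row $i+2$.
\item[(C2)] For each counter, consider the vertices $r_1,r_2,r_3$ on all edges that
carry it. The variables of the $X$-ports of $D_2$ and $D_4$ each imply that some such
$r_1$ is active. The variable of the mouth implies that some such $r_3$ is active. The
variable of $D_1$ implies that some such $r_1$, $r_2$ or $r_3$ is active. The variable
of $D_3$ implies that no such $r_2$ is active.
\item[(C3)] The variable $\mathit{done}$ implies that $q^*$ is active and that none of
its neighbors is active.
\end{enumerate}

As $H'$ has no triangles, (C1) says that the active set is a vertex or an edge of $H'$.
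Conversely, the active set can follow any walk in $H'$ by single flips. To do so, let
$b_i$ record whether a vertex in some row at most $i$ is active, and update it just
before an activation or just after a deactivation.

We realize $\Phi$ by constraint logic~\cite{HD}, in which edges are reversed one at a
time. An OR vertex needs one of its edges to point inward. An AND vertex needs either
its distinguished edge or both other edges to point inward.

Each variable is an edge pointing toward its true literal. From each literal grows a
tree of AND vertices, whose outputs can point outward only while that literal is true.
Each clause is a tree of OR vertices that needs one inward input from these outputs.
Thus every legal orientation defines a satisfying assignment. Any flip between
satisfying assignments can be simulated: retract the tree of the old literal, reverse
the variable edge, and extend the tree of the new literal.

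Each port variable has an extra output ending at its port. The variable $\mathit{done}$
has an extra output ending at a triangle, each of whose vertices needs one inward edge.
Orient this triangle cyclically. Its orientation can be reversed exactly when the extra
output can point into it. This is the \emph{latch}.

Arrange the network row by row, with the modules alongside. All but $O(1)$ variables
and clauses have bounded degree and involve only $O(1)$ consecutive rows. Draw the
trees of the exceptional ones as caterpillars running past all rows. The drawing has
$O(\kappa)$ vertices and crossings. We now use two known gadgets.

\begin{itemize}
\item Hearn and Demaine~\cite[Section~3.2]{HD} give a planar AND/OR crossover of
constant size. In each of its two pairs of opposite external edges, one edge can be
turned outward exactly when the other points inward. We substitute it for every
crossing.
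\item Ito et al.~\cite[Section~6.2]{Ito} represent an edge $e=uv$ by two terminals,
each adjacent exactly to two vertices $w_{e,u}$ and $w_{e,v}$. The vertex used by its
path marks the tail of $e$. They give planar AND and OR gadgets on these vertices, with
at most two paths each. Linkages induce legal orientations, a move reverses at most one
edge, and every legal reversal can be simulated by moves.
\end{itemize}

A vertex of degree two that needs one inward edge is represented in the same way as an
edge, and we subdivide loops by such vertices. An unused end of an edge gets a private
vertex. For an edge ending at a port, the vertex $w$ at that end is the port itself. So
the port is vacant only if the edge points toward it.

Inside each pillar $Y$ we put one AND vertex with three edges ending at the $Y$-ports,
the distinguished edge going to the brake. This is the gadget promised earlier. The
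terminals of the edge gadgets keep each vertex gadget's paths in that gadget. They also
keep the threads and anchors in their modules, and force each edge path to have length
two.

The resulting graph $G$ is planar, has $k=\Theta(\kappa)$ terminal pairs, and can be
constructed in time polynomial in $n$ and $\kappa$.

Let $\cP$ represent the initial configuration. Only the initial state is active, and
each counter has its standard drawing with $\xi=\eta$ equal to its value. The ports of
the brakes are held, as are all $X$-ports except those of the doors $D_3$. Let $\cQ$ be
the same linkage with the latch reversed.

\subsection{Correctness}

\begin{lemma}\label{lem:correct}
We have $\cP\sim\cQ$ if and only if $q^*$ is reachable in the counter system.
\end{lemma}

\begin{proof}
Suppose that $\cP\sim\cQ$. Call a moment of the sequence \emph{stable} if the active set
is a single state of $H$. At such a moment $\delta=0$ in every cap, and the values $\xi$
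satisfy~\eqref{eq:pair} by Lemmas~\ref{lem:cap} and~\ref{lem:sound}. While the moment
remains stable, these values cannot change.

Between stable moments, the active set meets the interior of a single subdivided edge
$q,r_1,r_2,r_3,q'$. By (C2) and Lemma~\ref{lem:cap}, all counters not carried by this
edge are frozen. For the counter that it carries, there are three phases, arranged
along a path:
\begin{itemize}
\item while $r_1$ is active, $\xi$ is constant;
\item while only $r_2$ is active, $\xi$ and $\eta$ are constant and $\eta=\xi+1$;
\item while $r_3$ is active, $\eta$ is constant.
\end{itemize}
Hence there is an integer $a$ such that $\xi=a$ in the first two phases and $\eta=a+1$
in the last two. The stable value is therefore $a$ at the end $q$ and $a+1$ at the end
$q'$. So the stable moments follow a run of the counter system. Reversing the latch
requires $\mathit{done}$ to be true, and by (C3) this happens at a stable moment in
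state $q^*$.

Conversely, we simulate a forward traversal of an edge $q\to q'$ as follows. A backward
traversal uses the same steps in reverse.
\begin{enumerate}
\item Activate $r_1$, and release the $X$-ports of $D_1,D_2,D_4$. Let $Y$ take its
ports on $D_2,D_4$ and release the brake. Pass one thread over $Y$, increasing $\eta$.
\item Let $Y$ retake the brake and release its other ports. Take the $X$-ports of
$D_2,D_3,D_4$. Move the active set along the subdivided edge until it is $\{r_3\}$.
\item Release the ports of $D_3$ and the mouth. Adjust the heights as in
Lemma~\ref{lem:complete}. Pass the left thread over $X$, which winds the threads once
and increases $\xi$.
\item Retake the ports of the mouth and $D_1$. Move the active set to $\{q'\}$.
\end{enumerate}
In each of the two passes, the old and new drawings together use one slot of each of
$D_1,D_2$ and two slots of each of $D_3,D_4$. They use three slots of the released brake
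or mouth. These slots are available, because no port of $D_1$ or $D_3$ is held, and only
one port of each of $D_2,D_4$ is held. The gauge is respected because counter values lie
in $[0,M]$, and the center is respected by Lemma~\ref{lem:complete}.

On reaching $q^*$, set $\mathit{done}$ to true and reverse the latch. Then undo all
earlier moves, which yields $\cQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Lemmas~\ref{lem:counter} and~\ref{lem:correct} reduce acceptance in space
$\kappa\lceil\log n\rceil$ to planar \DPR with $k=\Theta(\kappa)$, in time
$(n\kappa)^{O(1)}$. This proves $\XL$-hardness. Weighted satisfiability of Boolean
formulas lies in $\XL$, so $\mathsf{W}[t]$-hardness follows for every $t$.

For the lower bound, pad a 3-CNF formula with $m$ variables to length
$n=2^{\lceil m/\kappa\rceil}$, where $\kappa$ is a constant and $m$ is large. A fixed
machine tests all assignments in space $O(\kappa\log n)$. The reduction gives an
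instance with $k=\Theta(\kappa)$ and size $2^{O(m/\kappa)}$, where the implied constants
do not depend on $\kappa$. Suppose that an algorithm had running time $f(k)$ times the
size to the power $o(k)$. By choosing $\kappa$ large, we would solve 3-SAT in time
$O(2^{\epsilon m})$ for every $\epsilon>0$, contradicting ETH~\cite{IPZ}.
\end{proof}

\section{Concluding Remarks}

Under ETH, Theorems~\ref{thm:alg} and~\ref{thm:hard} determine the exponent for plane
graphs up to a constant factor. We have not shown that the problem belongs to $\XL$, so
its exact parameterized class remains open. We also do not know whether the exponent
must grow with the genus when $k$ is fixed. Finally, our algorithm only decides
reachability. It does not address the question of Ito et al.\ about shortest
reconfiguration sequences for two-face instances.

\end{document}
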